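\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Mitschke's Theorem for arbitrary congruence identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipparini constructed a finitely generated variety $\mathcal N_m$ with an
$m$-ary near-unanimity term which attains the bounds of Mitschke and Sequeira
on the number of J\'onsson and Day terms. We show that $\mathcal N_m$ is
extremal for every congruence identity. An identity in intersection,
composition and join, for congruences or tolerances, holds in all varieties
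with an $m$-ary near-unanimity term if and only if it holds in $\mathcal N_m$.
In the absence of joins, this amounts to a finite combinatorial condition on
trees with at most $m-1$ leaves. We derive several new exact bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge3$. An $m$-ary term is a \emph{near-unanimity term} if it returns $x$
whenever at least $m-1$ of its arguments equal $x$. Baker and Pixley \cite{BP}
characterized such terms by interpolation properties, and Mitschke \cite{Mi}
found that they force congruence distributivity. The arity of the term controls
the length of the relational products involved, and Lipparini \cite{L}
determined this length exactly.

His examples can be described as follows. For $1\le j\le m-2$, let
$\mathbf 2_j$ be the algebra on $\{0,1\}$ with one $m$-ary operation, which
returns $1$ exactly when more than $j$ arguments are $1$. Let $\mathcal N_m$ be
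the variety generated by $\mathbf 2_1,\dots,\mathbf 2_{m-2}$. This agrees with
\cite{L}, where $\mathbf 2_j$ is called $\mathbf N^{m-j,m}$, since
$\mathbf 2_j\cong\mathbf 2_{m-1-j}$. We write $RS$ for $R\cap S$ and $R^n$ for
the $n$-fold composition of $R$.

\begin{theorem}\label{old}
\leavevmode
\begin{enumerate}
\item (Mitschke \cite{Mi}, Sequeira \cite{S}) An $m$-ary near-unanimity term
implies the congruence identities
\[
\alpha(\beta\circ\gamma)\subseteq(\alpha\beta\circ\alpha\gamma)^{m-2},\qquad
\alpha(\beta\circ\alpha\gamma\circ\beta)\subseteq
(\alpha\beta\circ\alpha\gamma)^{m-2}\circ\alpha\beta .
\]
\item (Lipparini \cite[Theorem 3.6]{L}) Both identities fail in $\mathcal N_m$
if $\beta$ and $\gamma$ are exchanged on the right. More generally, put
$\beta_i=\beta$ for odd $i$ and $\beta_i=\gamma$ for even $i$. For no $n\ge2$
does $\mathcal N_m$ satisfy
\begin{equation}\label{lip}
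\alpha(\beta_1\circ\alpha\beta_2\circ\dots\circ\alpha\beta_{n-1}\circ\beta_n)
\subseteq\bigl(\alpha(\beta_0\circ\dots\circ\beta_{n-1})\bigr)^{m-2}.
\end{equation}
\end{enumerate}
\end{theorem}

Upper bounds for longer products appear in \cite[Section 5]{B}, and sharp
bounds for conditions between two consecutive arities in \cite{half}. These
results concern particular families of identities. Here we treat all identities
at once.

By an \emph{identity} we mean an inclusion $p\subseteq q$ between terms in
$\cap$, $\circ$ and $+$, where $R+S=\bigcup_n(R\circ S)^n$. Each variable is
declared to range either over congruences or over tolerances (reflexive
symmetric admissible relations).

\begin{theorem}\label{main}
Let $m\ge3$. An identity holds in every variety with an $m$-ary near-unanimity
term if and only if it holds in $\mathcal N_m$.
\end{theorem}

No finiteness assumption is made on the varieties. For identities without $+$,
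Theorem \ref{crit} gives a combinatorial criterion, from which the failure of
\eqref{lip} follows in a few lines. The criterion also shows that an $m$-ary
near-unanimity term implies:
\begin{itemize}
\item $p\subseteq q^{m-2}$, for every identity $p\subseteq q$ true in the
variety $\mathcal N_3$ of median algebras;
\item the tolerance identity
$\Theta^a\cap\Phi^b\subseteq(\Theta\Phi)^{(m-2)(a-1)+b}$, for $a\ge b\ge1$;
\item the congruence identity $\alpha(\beta\circ\gamma)\subseteq
(\alpha\beta\circ\gamma)^{\lceil\log_2(m-1)\rceil}$.
\end{itemize}
None of the three exponents can be lowered.

Several ideas in the proof come from constraint satisfaction. Trees with at
most $m-1$ leaves are known to be the obstructions for finite reflexive graphs
with an $m$-ary near-unanimity polymorphism \cite{FHL}. For finite algebras,
absorption is used to pass from trees to general instances in \cite{Ba,BKW}.
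Our Lemma \ref{key} is a substitute, for infinite algebras, for a theorem of
Barto, Kozik and Willard \cite{BKW} on constant tuples. Loop lemmas for binary
relations on infinite algebras appear in \cite{O,BKTV}. From Ol\v s\'ak
\cite{O} we take the idea of shifting the levels of an iterated idempotent
operation; we replace his single shift by the action of an ordered free group.

Lemma \ref{key} is proved in Section \ref{constr} and Theorem \ref{main} in
Section \ref{sharp}. Section \ref{expl} contains the explicit bounds. In
Section \ref{fur} we show that, for nonsymmetric relations, Theorem \ref{main}
remains true for locally finite varieties, but is false in general when $m\ge4$.

We put $[m]=\{1,\dots,m\}$. Passing to a reduct, we may always assume that an
algebra has the near-unanimity term $u$ as its only operation.

\section{The main construction}\label{constr}

If $P\subseteq Q$ are subuniverses of an algebra, then $P$ \emph{absorbs} $Q$ if
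$u(q_1,\dots,q_m)\in P$ whenever all the $q_i$ lie in $Q$ and at least $m-1$ of
them lie in $P$. Thus every singleton absorbs the whole algebra.

\begin{definition}
Let $\mathbf D=(D,u)$ and let $\Gamma$ be a linearly ordered set. A function
$f\colon[m]^\Gamma\to D$ is \emph{local} if it depends only on the coordinates
in some finite $L\subseteq\Gamma$. We define $u_L(f)\in D$ recursively. If
$L=\emptyset$, it is the constant value of $f$. Otherwise let $l=\min L$, let
$f^i$ be obtained from $f$ by fixing coordinate $l$ at $i$, and put
\[
u_L(f)=u\bigl(u_{L\setminus\{l\}}(f^1),\dots,u_{L\setminus\{l\}}(f^m)\bigr).
\]
A coordinate on which $f$ does not depend can be deleted from $L$: use
idempotence if it is the least one, and induction otherwise. So $u_L(f)$ is
independent of $L$, and we denote it by $u^*(f)$.
\end{definition}

\begin{lemma}\label{star}
Let $f\colon[m]^\Gamma\to D$ be local.
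\begin{enumerate}
\item If $\lambda$ is an order automorphism of $\Gamma$ and
$f'(\xi)=f(\xi\circ\lambda)$, then $u^*(f')=u^*(f)$.
\item Let $P$ absorb $Q$ and let $f$ take values in $Q$. Suppose that there are
a finite $L\subseteq\Gamma$ and $\omega\colon L\to[m]$ such that $f(\xi)\in P$
whenever $\xi(l)\ne\omega(l)$ for all $l\in L$. Then $u^*(f)\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The expressions $u_{\lambda(L)}(f')$ and $u_L(f)$ coincide.

(2) Enlarge $L$ to contain the coordinates on which $f$ depends, extend $\omega$
arbitrarily, and use induction on $|L|$. For $l=\min L$ we have $u^*(f^i)\in P$
if $i\ne\omega(l)$, and the remaining $u^*(f^i)$ lies in $Q$.
\end{proof}

A finite list of $r$-tuples of variables is \emph{tree-like} if each tuple has
distinct entries and at most one of its entries occurs in earlier tuples. A
relation $P\subseteq D^r$ is \emph{tree-consistent} if, for every tree-like
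list, some assignment sends all its tuples into $P$.

\begin{lemma}\label{key}
Let $r\ge2$ and let $P\subseteq Q$ be subuniverses of $\mathbf D^r$ such that
$P$ is tree-consistent and absorbs $Q$. Suppose that there are a reflexive
symmetric relation $\Psi$ on $D$, an element $c\in D$ and $d\ge1$ such that
\begin{enumerate}
\item[(a)] $\{a,b\}^r\subseteq Q$ whenever $a\mathrel\Psi b$, and
\item[(b)] $a\mathrel{\Psi^d}c$ for every entry $a$ of a tuple of $P$.
\end{enumerate}
Then $P$ contains a constant tuple.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free group on $g_2,\dots,g_r$, and put $g_1=1$. Fix a linear
order on $\Gamma$ which is invariant under left multiplication; every free group
has one \cite{CR}. For $g\in\Gamma$ put $e_g=(gg_1,\dots,gg_r)$.

Let $T$ be the bipartite graph whose vertices are the \emph{points} $h\in\Gamma$
and the \emph{blocks} $\hat g$, for $g\in\Gamma$, with $\hat g$ adjacent to the
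entries of $e_g$. Contracting the edges $\{\hat g,g\}$ gives the Cayley tree of
$\Gamma$. So $T$ is a locally finite tree, on which $\Gamma$ acts by left
multiplication. Distances are measured in $T$, and $\hat C=\{\hat g:g\in C\}$.
Any finite set of tuples $e_g$ becomes a tree-like list when ordered by the
distance of $\hat g$ from the point $1$. Put $\varrho=1+2d(m-1)$.

\smallskip
\emph{First step.} For every $C\subseteq\Gamma$ with $1\le|C|\le m-1$ we
construct $s_C\colon\Gamma\to D$ such that
\begin{equation}\label{patch}
\begin{gathered}
s_C(e_g)\in Q\ \text{ for all }g,\qquad s_C(e_g)\in P\ \text{ for }g\in C,\\
s_C(h)=c\ \text{ if }\operatorname{dist}(h,\hat C)>\varrho .
\end{gathered}
\end{equation}

For $0\le j\le m-1$, let $Y_j$ be the subgraph induced on the vertices within
distance $1+2dj$ of $\hat C$. The number of components of $Y_j$ is nonincreasing
in $j$ and lies between $1$ and $m-1$. So for some $j\le m-2$ each component of
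$Y'=Y_{j+1}$ contains exactly one component of $Y=Y_j$. Since the radii are odd,
$Y$ and $Y'$ contain all neighbours of their blocks.

By tree-consistency, we can define $s_C$ on the points of $Y$ so that
$s_C(e_g)\in P$ for every block $\hat g$ of $Y$. For each value $a$ so obtained,
use (b) to choose a $\Psi$-path $a=a^{(0)},a^{(1)},\dots,a^{(d)}=c$. A point $h$
of $Y'$ has a unique nearest vertex $h_0$ in $Y$, and $h_0$ is a point at
distance $2k\le2d$ from $h$. Put $s_C(h)=s_C(h_0)^{(k)}$. Outside $Y'$ put
$s_C(h)=c$.

The neighbours of a block in $Y'\setminus Y$ have the same nearest point in $Y$,
and their distances from it are $2k$ and $2k+2$, for some $k$. The corresponding
tuple therefore lies in $Q$, by (a). All neighbours of a block outside $Y'$ have
value $c$, and $(c,\dots,c)\in Q$. This proves \eqref{patch}.

\smallskip
\emph{Second step.} Call $g,g'\in\Gamma$ \emph{close} if
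$\operatorname{dist}(\hat g,\hat g')\le2\varrho+2$. A \emph{cluster} is a
nonempty subset of $\Gamma$ which is connected under closeness. Up to left
translation there are finitely many clusters of size $m$. Choose representatives
$C_k=\{g_{k,1},\dots,g_{k,m}\}$. As $\Gamma$ is infinite, we can choose
$h_k\in\Gamma$ such that the sets $C_k^{-1}h_k$ are pairwise disjoint. Let $L$
be their union, and define $\omega(g_{k,i}^{-1}h_k)=i$. For $\xi\in[m]^\Gamma$
put
\[
U(\xi)=\{g\in\Gamma:\xi(gl)\ne\omega(l)\text{ for all }l\in L\}.
\]
If $gC_k\subseteq U(\xi)$, then
$\xi(gh_k)=\xi(gg_{k,i}\cdot g_{k,i}^{-1}h_k)\ne i$ for every $i\in[m]$, which
is impossible. So $U(\xi)$ contains no cluster of size $m$, and its components
under closeness have at most $m-1$ elements. Also $U(g\xi)=gU(\xi)$, where
$(g\xi)(h)=\xi(g^{-1}h)$.

\smallskip
\emph{Third step.} Since $\Gamma$ is torsion-free, a finite nonempty subset has
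trivial stabilizer. Choosing $s_C$ for one set in each orbit and translating, we
may assume that $s_{gC}(gh)=s_C(h)$.

Put $F_\xi(h)=s_C(h)$ if $C$ is a component of $U(\xi)$ with
$\operatorname{dist}(h,\hat C)\le\varrho$, and $F_\xi(h)=c$ if there is no such
component. By the definition of closeness, for each $g$ there is at most one
component $C$ such that $\hat C$ is within distance $\varrho$ of some entry of
$e_g$. Hence $F_\xi$ is well defined, and \eqref{patch} gives
\begin{equation}\label{glue}
F_\xi(e_g)\in Q\ \text{ for all }g,\qquad F_\xi(e_g)\in P\ \text{ for }g\in U(\xi).
\end{equation}

Let $f_h(\xi)=F_\xi(h)$. This value is determined by the set of those
$g\in U(\xi)$ for which
$\operatorname{dist}(h,\hat g)\le\varrho+(m-1)(2\varrho+2)$, so $f_h$ is local.
From $F_{g\xi}(gh)=F_\xi(h)$ we get $f_h(\xi)=f_1(\xi\circ\lambda_h)$, where
$\lambda_h$ is left multiplication by $h$. By Lemma \ref{star}(1), all the
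$u^*(f_h)$ are equal to a single element $a$.

Finally, consider $f=(f_{g_1},\dots,f_{g_r})$. By \eqref{glue}, $f$ takes values
in $Q$, and $f(\xi)\in P$ whenever $1\in U(\xi)$. Lemma \ref{star}(2), applied in
$\mathbf D^r$, gives $(a,\dots,a)=u^*(f)\in P$.
\end{proof}

\section{The variety $\mathcal N_m$ is extremal for every identity}\label{sharp}

From now on graphs are finite and directed, and may have parallel edges. The
words tree, forest, leaf and degree refer to the underlying undirected graph.
Directions will matter only in Section \ref{fur}.

\begin{definition}
A \emph{system} on a nonempty set $A$ consists of a graph $H=(V,E)$, a reflexive
relation $\Theta_e$ on $A$ for each $e\in E$, and a set $X_v\subseteq A$ for each
$v\in V$.

A \emph{marked forest} is a forest $K$ with a graph homomorphism to $H$, defined
on vertices and on edges, and a set of \emph{marked} vertices. A map from the
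vertices of $K$ to $A$ \emph{respects the edges} if it sends each edge lying over
$e$ into $\Theta_e$. It is a \emph{solution} if, moreover, it sends each marked
vertex lying over $v$ into $X_v$. A solution of the system itself is defined in
the same way, with $H$ in place of $K$ and all vertices marked.
\end{definition}

The second part of the next lemma is the usual argument of \cite{BP}.

\begin{lemma}\label{small}
Consider a system and put $N=2m|V|$.
\begin{enumerate}
\item If some tree with at most $m-1$ marks has no solution, then there is such a
tree with at most $N$ vertices.
\item Suppose that $A$ has an $m$-ary near-unanimity operation, the $\Theta_e$ are
admissible, and the $X_v$ absorb $A$. If all trees with at most $m-1$ marks have
solutions, then so do all marked forests.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an example with the fewest vertices; we may assume that it has an edge.
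By reflexivity all its leaves are marked, so it has at most $m-3$ vertices of
degree at least $3$. These and the marked vertices cut it into fewer than $2m$
paths. If two vertices of one such path lay over the same vertex of $H$, we could
contract the segment between them to one vertex, marked if either end is marked.
A solution of the smaller tree would give a solution constant on the segment. So
each path has at most $|V|$ vertices.

(2) Use induction on the number of marks. Given distinct marked vertices
$y_1,\dots,y_m$, let $s_i$ be a solution after $y_i$ is unmarked. Then
$u(s_1,\dots,s_m)$ is a solution.
\end{proof}

\begin{lemma}\label{bound}
Let $\mu$ be a congruence and $\Phi,\Phi'$ tolerances of an algebra with an $m$-ary
near-unanimity term. For every $n$ there is $n'$ such that
\[
(\mu\cup\Phi)^n\cap(\mu\cup\Phi')^n\subseteq(\mu\cup\Phi\Phi')^{n'}.
\]
\end{lemma}

\begin{proof}
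For tolerances $\Theta,R_1,\dots,R_k$ we have, as in \cite[Proposition 5.1]{B},
\begin{equation}\label{basic}
\Theta(R_1\circ\dots\circ R_k)\subseteq(\Theta R_1\circ\dots\circ\Theta R_k)^{m-2}.
\end{equation}
We recall the argument. For $1\le i\le m-2$ let
$t_i(x,y,z)=u(x,\dots,x,y,z,\dots,z)$, with $i$ occurrences of $z$. If
$a\mathrel\Theta b$, then for all $y,y'$
\[
t_i(a,y,b)=t_i(t_i(a,y,b),y',t_i(a,y,b))\mathrel\Theta
t_i(t_i(a,y,a),y',t_i(b,y,b))=t_i(a,y',b).
\]
Now let $y$ run along the given path from $a$ to $b$, for $i=1,\dots,m-2$ in turn.

The tolerance $\Theta=(\mu\circ\Phi\circ\mu)^n$ contains $(\mu\cup\Phi)^n$. By
\eqref{basic},
\[
\Theta\cap(\mu\cup\Phi')^n\subseteq(\mu\cup\Theta\Phi')^{n(m-2)}
\quad\text{and}\quad
\Phi'\Theta\subseteq(\mu\cup\Phi\Phi')^{3n(m-2)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{tree}
Let $\mathbf A$ be any algebra with an $m$-ary near-unanimity operation. Consider
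a system in which the $\Theta_e$ are tolerances and the $X_v$ absorb $A$. If every
tree with at most $m-1$ marks has a solution, then the system has a solution.
\end{theorem}

\begin{proof}
Call a system \emph{consistent} if all marked forests have solutions. The given
system is consistent by Lemma \ref{small}(2). For $J\subseteq E$, call
$X\subseteq A$ \emph{$J$-bounded} if, for some $n$, any two elements of $X$ are
joined in $A$ by at most $n$ steps, each in some $\Theta_e$ with $e\in J$.

\smallskip
\noindent\textbf{Claim.} \emph{Let the system be consistent, let $v\in V$ and
$J\subseteq E$, and let $X_v$ be $(J\cup\{e\})$-bounded for every $e\notin J$. Then
$X_v$ can be replaced by a $J$-bounded subset which absorbs $A$, so that the system
stays consistent.}
\smallskip

The hypothesis on $X_v$ is vacuous for $J=E$, and boundedness passes to subsets. So
we can apply the claim to all pairs $(v,J)$ in order of decreasing $|J|$. At the
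end each $X_v$ is nonempty and $\emptyset$-bounded, hence a singleton $\{a_v\}$.
The fully marked trees with one edge then show that $v\mapsto a_v$ is a solution.

To prove the claim, let $\Lambda$ be the composition, in some order, of the
$\Theta_e$ with $e\in J$; if $J=\emptyset$, this is equality. Then
$\mu=\bigcup_n\Lambda^n$ is the congruence generated by these tolerances. Let
$\Phi=\bigcap_{e\notin J}\Theta_e$, which is $A^2$ if $J=E$. Repeated use of Lemma
\ref{bound} gives $d\ge1$ such that
\begin{equation}\label{diam}
X_v\times X_v\subseteq(\mu\cup\Phi)^d.
\end{equation}

Let $K$ be the disjoint union of two copies of each tree over $H$ with at most $N$
vertices, and mark all its vertices. A \emph{$J$-component} is a component of the
graph obtained from $K$ by deleting the edges not over $J$. From each $J$-component
which has a vertex over $v$, choose one such vertex. This gives $y_1,\dots,y_r$,
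with $r\ge2$. In $\mathbf D=\mathbf A/\mu$ define
\begin{align*}
P&=\{(s(y_1)/\mu,\dots,s(y_r)/\mu): s\text{ is a solution of }K\},\\
Q&=\{(s(y_1)/\mu,\dots,s(y_r)/\mu): s\text{ respects the edges of }K\},
\end{align*}
and let $\Psi$ be the image of $\Phi$. We check the hypotheses of Lemma \ref{key}.

Both $P$ and $Q$ are subuniverses, and $P$ absorbs $Q$ because every $X_w$ absorbs
$A$. If $a\mathrel\Phi b$, then every map from $K$ to $\{a,b\}$ which is constant
on $J$-components respects the edges, since $\Phi$ is symmetric. This gives (a).
Condition (b) follows from \eqref{diam}, with $c$ the class of any element of $X_v$.

Given a tree-like list, take a copy of $K$ for each tuple, and associate its vertex
$y_i$ with the $i$th variable of the tuple. Identify vertices associated with the
same variable. Each copy meets the earlier ones in at most one vertex, and all the
identified vertices lie over $v$. So the result is a forest over $H$. It has a
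solution, which shows that $P$ is tree-consistent.

By Lemma \ref{key}, $K$ has a solution $s$ with all the $s(y_i)$ in one $\mu$-class.
Since $s$ is constant modulo $\mu$ on $J$-components, this class contains the values
of all vertices over $v$. There are finitely many of them, so for some $n$ they lie
in
\[
B=\{b\in A: a\mathrel{\Lambda^n}b\},\qquad\text{where }a=s(y_1).
\]
The set $B$ is $J$-bounded. It absorbs $A$, since for $b_i\in B$ and $y\in A$
\[
a=u(a,\dots,y,\dots,a)\mathrel{\Lambda^n}u(b_1,\dots,y,\dots,b_m).
\]
Replace $X_v$ by $X_v\cap B$. Then $s$ is still a solution of $K$, so the new system
is consistent by both parts of Lemma \ref{small}.
\end{proof}

We now represent terms by graphs in the standard way; see, for example, \cite{Gr}.
A term $p$ in $\cap,\circ$ has an edge-labelled graph $G_p$ with two
\emph{terminals} $x,z$. A variable is a single edge from $x$ to $z$, composition is
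connection in series, and intersection is connection in parallel. Then $(a,b)\in p$
holds in an algebra exactly when some map from $G_p$ to the algebra sends $x,z$ to
$a,b$ and each edge into the relation labelling it.

\begin{definition}
Let $p\subseteq q$ be an identity without $+$, and let $G$ be the vertex set of
$G_p$. For a tolerance variable $\theta$, let $\theta^G$ be the least reflexive
symmetric relation on $G$ containing the edges labelled $\theta$. For a congruence
variable, take the least equivalence relation instead.

Consider the system on $G$ with graph $G_q$, relation $\theta^G$ on each edge
labelled $\theta$, $X_x=\{x\}$, $X_z=\{z\}$, and $X_v=G$ otherwise. A \emph{test}
is a marked tree for this system whose marks lie over terminals. It is
\emph{passed} if it has a solution, and \emph{reduced} if its marked vertices are
exactly its leaves.
\end{definition}

An unmarked leaf can be deleted, and a test can be split at a marked inner vertex.
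So if some test with at most $m-1$ marks fails, then a reduced one does.

In a rooted test, let $Z(y)\subseteq G$ be the set of values that are \emph{not}
taken at $y$ by any solution of the subtree rooted at $y$. For $Z\subseteq G$, let
$Z^\theta$ be the set of elements all of whose $\theta^G$-neighbours lie in $Z$. If
$y$ is unmarked and is joined to its children $y_i$ by edges labelled $\theta_i$,
then
\begin{equation}\label{rec}
Z(y)=\textstyle\bigcup_i Z(y_i)^{\theta_i}.
\end{equation}
If $y$ is marked and lies over the terminal $w$, we add $G\setminus\{w\}$ to the
union.

\begin{theorem}\label{crit}
For $m\ge3$ and an identity $p\subseteq q$ without $+$, the following are equivalent.
\begin{enumerate}
\item The identity holds in every variety with an $m$-ary near-unanimity term.
\item The identity holds in $\mathcal N_m$.
\item Every test with at most $m-1$ marks is passed.
\end{enumerate}
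\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial.

(3) $\Rightarrow$ (1). Let $(a,b)\in p$ in $\mathbf A$, witnessed by
$\varphi\colon G\to A$. Then $\varphi$ maps each $\theta^G$ into the value of
$\theta$. Consider the system on $A$ with graph $G_q$, these values on the edges,
$X_x=\{a\}$, $X_z=\{b\}$, and $X_v=A$ otherwise. Composing solutions of tests with
$\varphi$, we solve all trees with at most $m-1$ marks. By Theorem \ref{tree},
$(a,b)\in q$.

(2) $\Rightarrow$ (3). Let $\mathbf F$ be the free algebra of $\mathcal N_m$ on $G$.
Interpret $\theta$ as the tolerance or congruence $\theta^F$ generated by
$\theta^G$. For $t\in F$, $Z\subseteq G$ and $1\le j\le m-2$, let $t[j,Z]$ be the
image of $t$ under the homomorphism $\mathbf F\to\mathbf 2_j$ extending the
characteristic function of $Z$. We need two facts.
\begin{enumerate}
\item[(i)] If $t[j,Z]=t[k,Z']=0$ and $j+k\le m-2$, then $t[j+k,Z\cup Z']=0$.
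\item[(ii)] If $s\mathrel{\theta^F}t$, then $t[j,Z^\theta]\le s[j,Z]$.
\end{enumerate}
Fact (i) is clear for generators. If $t=u(t_1,\dots,t_m)$, then $t_i[j,Z]=1$ for at
most $j$ indices and $t_i[k,Z']=1$ for at most $k$ indices. By induction,
$t_i[j+k,Z\cup Z']=1$ for at most $j+k$ indices, as required.

The pairs $(s,t)$ satisfying the inequality in (ii) form a subuniverse of
$\mathbf F^2$, because $\mathbf 2_j$ is monotone. This subuniverse contains
$\theta^G$, which settles the case of a tolerance variable. For a congruence
variable, $Z^\theta$ is a union of $\theta^G$-classes contained in $Z$, so
$t[j,Z^\theta]=s[j,Z^\theta]\le s[j,Z]$.

By (2), $(x,z)\in q$ in $\mathbf F$; fix a witnessing map from $G_q$ to $F$. Take a
reduced test with at most $m-1$ marks, and root it at a leaf, lying over the terminal
$w$. Let $t_y\in F$ be the image of the vertex over which $y$ lies. If $y$ is not the
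root, the number $j(y)$ of marks in the subtree at $y$ lies between $1$ and $m-2$.
We have
\[
t_y[j(y),Z(y)]=0 .
\]
Indeed, at a leaf $t_y$ is a terminal and $Z(y)=G\setminus\{t_y\}$, and the inductive
step follows from \eqref{rec}, (i) and (ii).

Let $y$ be the child of the root, and $\theta$ the label of the edge between them. By
(ii), $w[j(y),Z(y)^\theta]=0$, that is, $w\notin Z(y)^\theta$. So the test is passed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p^{(n)}$ be obtained from $p$ by replacing each $R+S$ by $(R\circ S)^n$. The value
of $p$ is the increasing union of the values of the $p^{(n)}$, and likewise for $q$.
Suppose that $\mathcal N_m$ satisfies $p\subseteq q$, and fix $n$. In the free algebra
on $G_{p^{(n)}}$, with the relations used above, $(x,z)\in q^{(k)}$ for some $k$. By
freeness, $\mathcal N_m$ satisfies $p^{(n)}\subseteq q^{(k)}$. By Theorem \ref{crit}, so
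does every variety with an $m$-ary near-unanimity term. As $n$ is arbitrary, such a
variety satisfies $p\subseteq q$. The converse is trivial.
\end{proof}

\section{Explicit bounds}\label{expl}

Call an identity \emph{$m$-valid} if it satisfies the equivalent conditions of Theorem
\ref{main}.

\begin{example}
We first recover the failure of \eqref{lip}. Take the path from $x$ to $z$ formed by the
$\beta$- and $\gamma$-edges of the right-hand side, and mark its ends. At each of the
$m-3$ junctions between the factors, attach a path of $\alpha$-edges leading to a new
marked copy of $x$. This test has $m-1$ marks.

The attached paths confine the values at the junctions to the $\alpha^G$-class
$\{x,z\}$. But $(x,z)\notin\beta_0^G\circ\dots\circ\beta_{n-1}^G$, since the first step
cannot leave $x$. So all junctions have value $x$, and the last factor cannot reach $z$.
\end{example}

The next corollary, with $k=3$, extends Theorem \ref{old}(1) to all identities.

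\begin{corollary}\label{power}
Let $3\le k\le m$ and $n=\lceil\frac{m-2}{k-2}\rceil$. If $p\subseteq q$ is $k$-valid,
then $p\subseteq q^n$ is $m$-valid.
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{main}, we may assume that $+$ does not occur. The graph
of $q^n$ is a chain of copies $H_1,\dots,H_n$ of $G_q$, where $H_i$ has terminals
$w_{i-1},w_i$. In a reduced test with at most $m-1$ marks, the sum of $\deg(y)-2$ over
the inner vertices is at most $m-3<n(k-2)$. So for some $i$ the vertices lying over
nonterminal vertices of $H_i$ contribute at most $k-3$.

Cut the part of the test lying over $H_i$ at all vertices over $w_{i-1}$ and $w_i$. Each
piece, with its leaves marked, is a test for $p\subseteq q$ with at most $k-1$ marks, so
it has a solution. Send all vertices over earlier copies to $x$, and all vertices over
later copies to $z$.
\end{proof}

\begin{corollary}
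Let $k\ge2$, $a_1\ge2$ and $a_2,\dots,a_k\ge1$, and let the $\beta_{i,j}$ be distinct
congruence variables. The least number of factors in a composition $w$ of terms
$\beta_{1,j_1}\cdots\beta_{k,j_k}$ for which
\[
\textstyle\bigcap_{i=1}^k(\beta_{i,1}\circ\dots\circ\beta_{i,a_i})\subseteq w
\]
is $m$-valid equals $(m-2)a_1\cdots a_k$.
\end{corollary}

\begin{proof}
With a majority term, reflexive admissible relations satisfy
$R(S\circ T)\subseteq RS\circ RT$: if $a\mathrel Rc$ and $a\mathrel Sb\mathrel Tc$, use
$u(a,b,c)$. Repeating this gives a $3$-valid identity in which each possible factor
occurs once. Corollary \ref{power} yields the upper bound.

Conversely, suppose that $\beta_{1,j_1}\cdots\beta_{k,j_k}$ occurs at most $m-3$ times in
$w$. Choose $j_1'\ne j_1$. Substitute $\beta$ for the earlier and $\gamma$ for the later
of $\beta_{1,j_1},\beta_{1,j_1'}$. Substitute $\alpha$ for $\beta_{i,j_i}$ when $i\ge2$,
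and equality for all other variables. Then $w$ becomes a product of factors $\alpha\beta$
and $\alpha\gamma$, one of which occurs at most $m-3$ times. So the identity implies
$\alpha(\beta\circ\gamma)\subseteq(\alpha\gamma\circ\alpha\beta)^{m-2}$, which is not
$m$-valid.
\end{proof}

\begin{corollary}
Let $k\ge2$ and $a_1\ge\dots\ge a_k\ge1$. The least $n$ for which the tolerance identity
$\Theta_1^{a_1}\cap\dots\cap\Theta_k^{a_k}\subseteq(\Theta_1\cdots\Theta_k)^n$ is
$m$-valid is
\[
n=(m-2)\textstyle\sum_{i<k}(a_i-1)+a_k .
\]
\end{corollary}

\begin{proof}
Put $b=\sum_{i<k}(a_i-1)$ and $c=a_k-1\le b$, so that $n=(m-2)b+c+1$. The case $b=0$ is
trivial. The graph of the left-hand side consists of paths $P_i$ from $x$ to $z$, where
$P_i$ has $a_i$ edges of colour $i$. It has $b+c$ inner vertices.

For the exponent $n-1$, take a path from $x$ to $z$ with marked ends, made of $m-2$
segments. Each segment has $a_i-1$ edges of colour $i$ for every $i<k$, and the last one
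also has $c$ edges of colour $k$. Join each of the $m-3$ junctions to a new marked copy of
$x$ by a path of colour $k$. The junctions must take values in $P_k$. No segment can lead
from $x$ to $z$, so each junction in turn has value $x$, and the test fails.

For the exponent $n$, take a reduced test with at most $m-1$ marks. We may assume that it
has marks over both terminals. If it is a path, it has at least $b+c+1$ edges, hence at
least $a_i$ edges of some colour $i$, and it can be solved in $P_i$. Otherwise root it at
a vertex of degree at least $3$. Each branch at the root then has at most $m-3$ marks.

Each vertex has a height in $\{0,\dots,n\}$, given by the vertex over which it lies. A
\emph{left set} is a union of initial segments of the $P_i$ which contains $x$ but not
$z$. \emph{Right sets} are defined symmetrically. The \emph{defect} of such a set is the
number of inner vertices it omits. Build the branches from their leaves, by adding an edge
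at the root or merging two trees at their roots. We claim that at each stage, if the tree
has $j$ marks and its root has height $h$, then the set $S$ of possible root values is of
one of these types:
\begin{itemize}
\item[(L)] $S$ contains a left set of defect at most $jb+c-h$;
\item[(R)] $S$ contains a right set of defect at most $jb+c-(n-h)$;
\item[(P)] $j=1$ and $S$ contains some $P_i$;
\item[(T)] $j\ge2$ and $x,z\in S$.
\end{itemize}

Leaves have type (L) or (R). Adding an edge can only enlarge $S$, and changes $h$ by one.
In type (L) it extends one initial segment. This either lowers the defect by one or reaches
$z$, giving (P) or (T). Type (R) is symmetric.

Now merge trees with $j$ and $j'$ marks. Two trees of types (P) or (T) give (T). Two of
type (L) give defect at most
\[
\min\{b+c,\ (j+j')b+2(c-h)\}\le(j+j')b+c-h ;
\]
use the first entry if $h<c$ and the second otherwise. Merging (L) with (P) raises the
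defect by at most $b$. Merging (L) with (T) leaves the left set $\{x\}$, of defect
$b+c\le j'b$. So these three merges give (L), and the same holds for (R). Finally, for (L)
and (R) the two defects have sum at most
\begin{equation}\label{def}
(j+j'-m+2)b+c-1 .
\end{equation}
This is negative when $j+j'\le m-3$, so the case does not occur within a branch. The claim
follows.

At the root, if type (L) or type (R) is absent, then $z$ or $x$ is a common value.
Otherwise merge the branches of type (L), and those of type (R), obtaining $j$ and $j'$
marks. By \eqref{def}, $j+j'\ge m-2$. If there is no other branch, the defects have sum less
than $b+c$, so some inner vertex is a common value. Otherwise there is exactly one other
branch, it has type (P), and $j+j'=m-2$. The defects then have sum less than $c\le a_i-1$,
so some inner vertex of its path $P_i$ is a common value.
\end{proof}

A variety is congruence join-semidistributive exactly when it satisfies the next identity
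for some $n$ \cite[Theorem 8.14]{KK}. Here the optimal bound is logarithmic.

\begin{corollary}
For $n\ge1$, the congruence identity
$\alpha(\beta\circ\gamma)\subseteq(\alpha\beta\circ\gamma)^n$ is $m$-valid if and only if
$m\le2^n+1$.
\end{corollary}

\begin{proof}
Here $G=\{x,y,z\}$, and the nontrivial classes of $\alpha^G,\beta^G,\gamma^G$ are
$\{x,z\}$, $\{x,y\}$, $\{y,z\}$. Number the vertices of the right-hand graph $0,\dots,2n$.

Let $K_0$ be a marked vertex over $0$. To form $K_{i+1}$, join the roots of two copies of
$K_i$ to a new vertex, one by an $\alpha$-edge and one by a $\beta$-edge. Then add a
$\gamma$-edge from this vertex to a new root. By induction, every solution gives the root
the value $x$. Marking the root of $K_n$, we get a failed test with $2^n+1$ marks. So
$m$-validity implies $m\le2^n+1$.

For the converse we may assume that $m=2^n+1$. Let $a,b,c$ be positive integers with total
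at least $m$ and pairwise sums at most $m$. The rules
\[
\nu(\emptyset)=0,\quad\nu\{x\}=a,\quad\nu\{y\}=b,\quad\nu\{z\}=c,\quad
\nu(G\setminus Z)=m-\nu(Z)
\]
define a monotone subadditive weight on the subsets of $G$. For $0\le i<n$, assign to the
vertices $2i$, $2i+1$ and $2n$ the weights given by
\[
(m-2^i,2^i,2^i),\qquad(m-2^{i+1},2^i,2^i),\qquad(1,1,m-1).
\]
The weights at the ends of an edge labelled $\theta$ agree on unions of $\theta^G$-classes.
At a terminal $w$, the set $G\setminus\{w\}$ has weight $1$. By \eqref{rec} and induction, at
each vertex of a rooted test the set of excluded values has weight at most the number of
marks in its subtree. Since $\nu(G)=m$, every test with at most $m-1$ marks is passed.
\end{proof}

\section{Further remarks}\label{fur}

\begin{remark}
By Lemma \ref{small}(1), condition (3) of Theorem \ref{crit} need only be checked for tests
with at most $2m|G_q|$ vertices, where $|G_q|$ is the number of vertices of $G_q$. So
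$m$-validity is decidable for identities without $+$.
\end{remark}

\begin{remark}
No proper subvariety of $\mathcal N_m$ can replace it in Theorem \ref{main}. By J\'onsson's
Lemma \cite{J}, such a subvariety is generated by the $\mathbf 2_i$ it contains, and omits
some $\mathbf 2_j\cong\mathbf 2_{m-1-j}$. It then satisfies $t_j(x,x,z)=t_j(x,z,z)$, with
$t_j$ as in the proof of Lemma \ref{bound}. Hence it satisfies \eqref{basic} with exponent
$m-3$.
\end{remark}

Finally, we determine what happens without symmetry. A \emph{relation identity} may also
contain converses $R^\smile$ and variables ranging over reflexive admissible relations.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item A relation identity true in $\mathcal N_m$ holds in every locally finite variety with
an $m$-ary near-unanimity term.
\item Local finiteness can be omitted in (1) if and only if $m=3$.
\end{enumerate}
\end{theorem}

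\begin{proof}
As before, we may assume that $+$ does not occur. Taking the converse exchanges the
terminals of a graph. For a relation variable, $\theta^G$ is the reflexive closure of the set
of edges labelled $\theta$. The implication (2) $\Rightarrow$ (3) of Theorem \ref{crit} is
unchanged, provided that neighbours in the definition of $Z^\theta$ are taken in the
direction of the edge at hand.

(1) It suffices to prove Theorem \ref{tree} for finite $\mathbf A$ and reflexive admissible
$\Theta_e$. We use the following theorem of Barto, Kozik and Willard \cite{BKW}: if
$\mathbf X$ is a finite idempotent algebra, and a subdirect subuniverse of $\mathbf X^r$
absorbs a subuniverse containing all constant tuples, then it contains a constant tuple.

Fix $v$, and form $P,Q\subseteq A^r$ as in the proof of Theorem \ref{tree}, with
$J=\emptyset$. Again $P$ is tree-consistent and absorbs $Q$, and $Q$ contains all constant
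tuples. Put $A_0=A$ and $A_{i+1}=\bigcap_{l\le r}\operatorname{pr}_l(P\cap A_i^r)$. These
subuniverses decrease and are nonempty by tree-consistency, so they stabilize at some $X$.
The quoted theorem applies to $P\cap X^r$ and $Q\cap X^r$. Hence $X_v$ can be replaced by a
singleton without losing consistency. Doing this for each $v$ gives a solution.

(2) Let $m=3$. If $a\mathrel Rb\mathrel Tc$ and $a\mathrel Sb'\mathrel Tc$, then
$a\mathrel{RS}u(b,b',a)\mathrel Tc$. Together with the converse statement, this shows that
composition distributes over intersection. So $q$ is the intersection of the compositions
along the paths of $G_q$ from $x$ to $z$. Each such path is a test with two marks, and the
conclusion follows.

For $m\ge4$ we construct a counterexample. Partition $\mathbb Q$ into dense sets $W_0,W_1$.
For $s\in\mathbb Q^4$, let $s_{(2)}\le s_{(3)}$ be its two middle entries. If they are equal,
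let $f(s)$ be their common value. Enumerate the other tuples, and choose the values
$f(s)\in(s_{(2)},s_{(3)})$ one at a time so that $f$ is strictly monotone on these tuples. At
each stage the available values form a nonempty open interval, because $s_{(2)}$ and $s_{(3)}$
are monotone in $s$. So we can also require that $f(s)\in W_i$ whenever at least three entries
lie in $W_i$; this is automatic when $s_{(2)}=s_{(3)}$. Then $f$ is a monotone near-unanimity
operation on $\mathbb Q$, and both $W_i$ absorb $\mathbb Q$.

Take $\mathbf 2_2$ with its $4$-ary operation. The triples $(a,e_0,e_1)$ such that $e_i=1$
implies $a\in W_i$ form a subalgebra $\mathbf B$ of $(\mathbb Q,f)\times\mathbf 2_2^2$. It has
a near-unanimity term of every arity $m\ge4$. For a relation variable $R$ and a congruence
variable $\theta$, put
\[
p_0=R,\qquad p_{n+1}=R\cap(\theta\circ p_n^\smile),\qquad
q=\theta\circ(R\cap R^\smile)\circ\theta .
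\]
The graph of $p_n$ has vertices $c_0,\dots,c_{n+1}$, terminals $c_0,c_1$, and edges
$c_i\mathrel Rc_{i+1}$ and $c_i\mathrel\theta c_{i+2}$.

In $\mathbf B$, let $R$ compare first coordinates by $\le$, and let $\theta$ be equality of the
last two coordinates. Choose increasing rationals $a_i\in W_{i\bmod2}$. Send $c_i$ to
$(a_i,1,0)$ for even $i$, and to $(a_i,0,1)$ for odd $i$. The images of $c_0,c_1$ are related
by $p_n$, but not by $q$, because $W_0\cap W_1=\emptyset$. So $p_n\subseteq q$ fails in
$\mathbf B$ for every $n$.

On the other hand, $G_q$ has four vertices $x,v,w,z$, so only tests with at most $N=8m$ vertices
matter. Let $n=3N$. In such a test, send the vertices over $x$ and $z$ to $c_0$ and $c_1$. Each
remaining component is an oriented tree of $R$-edges. Send one of its vertices to $c_{2N}$ or
$c_{2N+1}$, according as it lies over $v$ or $w$, and extend so that the index increases by one
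along each edge. Vertices over $v$ receive even indices and vertices over $w$ odd ones, so this
is a solution. By the proof of (1), $p_{3N}\subseteq q$ holds in $\mathcal N_m$.
\end{proof}

\end{document}
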